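\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsfonts,amssymb,amsthm,indentfirst}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks
\newcommand{\io}{\int_\Omega}
\newcommand{\Tm}{T_{max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\textbf{Linear damping is the threshold for boundedness in chemotaxis models with signal-dependent motility}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract.}
We study the Neumann problem for $u_t=\Delta(\gamma(v)u)+f(u)$, $\tau v_t=\Delta v-v+u$ in a smooth bounded domain of any dimension. We prove that all solutions are global and bounded as soon as $\limsup_{s\to\infty}f(s)/s<0$. For $\tau=0$ this holds for every smooth positive motility $\gamma$. For $\tau>0$ it holds for a class containing all bounded and all monotone motilities. In particular, every logistic source $au-bu^\sigma$ with $\sigma>1$ and $b>0$ is admissible. The linear rate is optimal: if $\tau=0$, $f$ is bounded above, $f(0)>0$ and $f(s)/s\to0$, then every non-constant initial density produces an unbounded solution for some smooth bounded positive motility.

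\section{Introduction and main results}

In the chemotaxis theory of Keller and Segel \cite{KS}, a cell with a single receptor cannot measure the gradient of a signal, and responds to the signal only by changing its own motility. Adding population growth to this mechanism gives
\begin{equation}\label{model}
\begin{cases}
u_t=\Delta(\gamma(v)u)+f(u),&x\in\Omega,\ t>0,\\
\tau v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad \tau v(x,0)=\tau v_0(x),&x\in\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^n$ is a smooth bounded domain, $u$ is the cell density, $v$ is the signal concentration, and $\tau\ge0$. With $\gamma'<0$ and $f(u)=\mu u(1-u)$, this is the density-suppressed motility model for bacterial stripe patterns \cite{Liu,Fu}. Since $\gamma$ may vanish at infinity, diffusion can degenerate where the signal is large. We first recall what is known about boundedness.

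{\bf Case of $f\equiv0$.} Fujie and Jiang \cite{FJ20,FJ21} discovered that applying $(I-\Delta)^{-1}$ to the first equation leads to pointwise bounds for $v$. Their method has given global existence in all dimensions for large classes of motilities \cite{JL21,JLZ,FS,XJ23}. Solutions are bounded if $\gamma$ lies between two positive constants \cite{XJ23}, if $\tau=0$ and $\gamma$ is unbounded \cite{JL23}, or if $\tau>0$ and $\gamma$ stays sufficiently large at infinity \cite{JL24}. For $\gamma(v)=e^{-v}$ and $n\ge2$, on the other hand, there are solutions which blow up in infinite time \cite{FJ20,FJ21,FS}.

{\bf Case of $f(u)=au-bu^\sigma$.} For $\sigma=2$ and decreasing motilities, boundedness was proved in \cite{JKW,FJ20} when $n=2$, and in \cite{WW} when $n\ge3$ and $b$ is large. The fully parabolic problem with $\sigma>\max\{2,\frac{n+2}2\}$ was treated in \cite{LvW}. Several of these results place further conditions on $\gamma$. For $\tau=0$ and any positive $\gamma$ with $\gamma'<0$, Lyu and Wang \cite[Theorem 1.1]{LW} obtained boundedness in the three cases
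\begin{equation}\label{LWrange}
n\le2,\ \sigma>1;\qquad n\ge3,\ \sigma>2;\qquad n\ge3,\ \sigma=2,\ b\text{ large}.
\end{equation}

{\bf Case of slightly superlinear damping.} For $n\le3$, Xiao and Jiang \cite{XJ24} proved boundedness when $f(s)/s\to-\infty$ and $|f(s)|=O(s\log s)$, for a class of non-increasing motilities containing $e^{-v}$. Lu and Jiang \cite{LJ} extended this to all positive motilities when $\tau=0$, again for $n\le3$. They reached higher dimensions for non-decreasing concave $\gamma$. The restriction $|f(s)|=O(s\log s)$ excludes every power $\sigma>1$. Recently Sun and Jiang \cite{SJ} showed that any superlinear damping suffices in all dimensions for a different system, in which the signal is produced indirectly through a third component.

Thus the question raised in \cite{LW}, of how much damping is needed to prevent blowup, has to our knowledge remained open for $n\ge3$. This is so even for $\gamma(v)=e^{-v}$ and $f(u)=\mu u(1-u)$ with small $\mu$. We show that the answer does not depend on the dimension and that superlinearity is not needed.

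Throughout the paper we assume
\begin{equation}\label{hyp}
\gamma\in C^3([0,\infty)),\quad\gamma>0,\qquad f\in C^1([0,\infty)),\quad f(0)\ge0,\quad\sup f<\infty,
\end{equation}
and
\begin{equation}\label{data}
u_0\in C^0(\overline\Omega),\quad u_0\ge0,\quad u_0\not\equiv0;\qquad u_0,v_0\in W^{1,\infty}(\Omega),\quad v_0\ge0\quad\text{if }\tau>0.
\end{equation}
For $\tau=0$ we put $v_0:=(I-\Delta)^{-1}u_0$. Our first result is the following.

\begin{theorem}\label{th1}
Let $n\ge1$ and let $\Omega\subset\mathbb R^n$ be a smooth bounded domain. Assume \eqref{hyp}, \eqref{data} and
\begin{equation}\label{damp}
\limsup_{s\to\infty}\frac{f(s)}{s}<0.
\end{equation}
Suppose that we are in one of the following cases:
\begin{enumerate}
\item[(1)] $\tau=0$;
\item[(2)] $\tau>0$ and $\limsup_{s\to\infty}\gamma(s)<\infty$;
\item[(3)] $\tau>0$ and $\liminf_{s\to\infty}\gamma(s)>1/\tau$;
\item[(4)] $\tau>0$ and $\limsup_{s\to\infty}f(s)/s^\sigma<0$ for some $\sigma>2$.
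\end{enumerate}
Then \eqref{model} has a unique global non-negative classical solution, and
\[
\sup_{t>0}\left(\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\right)<\infty.
\]
\end{theorem}

\begin{remark}
For $\tau>0$, every monotone $\gamma$ falls under (2) or (3). So for the motilities of \cite{LW}, the conditions \eqref{LWrange} and $\tau=0$ are replaced by
\[
n\ge1,\qquad\sigma>1,\qquad b>0,\qquad\tau\ge0.
\]
Theorem \ref{th1} also removes three assumptions from \cite{XJ24,LJ}: the bound $n\le3$, the bound $|f(s)|=O(s\log s)$, and the superlinearity of the damping. The only motilities not covered by (1)--(3) are those which, for $\tau>0$, are unbounded and also satisfy $\liminf_{s\to\infty}\gamma(s)\le1/\tau$. For these we need the stronger damping in (4).
\end{remark}

The blowup results for $f\equiv0$ show that the inequality in \eqref{damp} must be strict. One might still hope that a sublinear damping, such as $f(s)=2-(1+s)^\theta$ with $0<\theta<1$ or $f(s)=1-s/\log(e+s)$, is enough. Our second result rules this out.

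\begin{theorem}\label{th2}
Let $n\ge1$, let $\Omega\subset\mathbb R^n$ be a smooth bounded domain and let $\tau=0$. Suppose that $f\in C^1([0,\infty))$ is bounded above and that
\[
f(0)>0,\qquad\lim_{s\to\infty}\frac{f(s)}s=0.
\]
Then for every non-constant $u_0$ satisfying \eqref{data} there is $\gamma\in C^\infty([0,\infty))$, with $0<\gamma\le1$ and $\lim_{s\to\infty}\gamma(s)=0$, such that the solution of \eqref{model} is global and
\[
\io u(\cdot,t)=f(0)|\Omega|\,t+O(1)\quad\text{as }t\to\infty.
\]
\end{theorem}

\begin{remark}
Let $\tau=0$, let $f$ be as in \eqref{hyp} with $f(0)>0$, and suppose that $f(s)/s$ has a limit in $[-\infty,0]$. By the two theorems, all solutions are bounded for all positive motilities \emph{if and only if} this limit is negative. The motility constructed for Theorem \ref{th2} oscillates. We do not decide whether some sublinear damping suffices within the class of decreasing motilities.
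\end{remark}

The proof of Theorem \ref{th1} rests on a pointwise differential inequality for
\[
\int_{\rho(t)}^{R(t)}e^{r\Delta}u(\cdot,t)\,dr,
\]
where the endpoints move at speeds dictated by the bounds on the motility (Lemma \ref{key}). The kernel of this operator is non-negative, so only an upper bound for $f$ is used. In particular we never need a bound for $(I-\Delta)^{-1}|f(u)|$ at a fixed time. One choice of endpoints bounds $v$ in case (2). Another gives a subcritical Morrey-type estimate for $u$ whenever $v$ is bounded, and then diffusion alone absorbs the chemotactic term.

That non-negative subsolutions of $u_t=\Delta(a(x,t)u)$ gain a little regularity when $a$ lies between two positive constants is a known principle, dual to the Krylov--Safonov estimate. Bouton, Desvillettes and Dietert \cite{BDD} gave an elementary form of it and applied it to cross-diffusion systems, and H\"older estimates play the same role in \cite{JL21,JLZ,FS}. Lemma \ref{morrey} is a version of this principle with a direct proof. For Theorem \ref{th2} we give $\gamma$ many narrow wells. The cells collect near the corresponding level sets of $v$, at densities so high that a sublinear loss is negligible.

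Section \ref{sec2} collects the tools and reduces boundedness to an upper bound for $v$. Section \ref{sec3} proves this upper bound in each of the four cases. Section \ref{sec4} contains the proof of Theorem \ref{th2}.

\section{Preliminaries}\label{sec2}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\overline\varphi$ for the mean of $\varphi$ over $\Omega$, and $u(t)$ for $u(\cdot,t)$. The letters $C,C_i$ denote positive constants which may change from one occurrence to the next. In Sections \ref{sec2} and \ref{sec3} they do not depend on time. We always set
\[
m:=\gamma(v)u,
\]
and note that $\partial m/\partial\nu=0$ on $\partial\Omega$.

\subsection{Local existence and the heat semigroup}

Local solvability follows from the usual fixed point argument; see \cite[Lemma 2.1]{JKW} for $\tau>0$, and \cite[Lemma 3.1]{AY} and \cite[Lemma 2.1]{LW} for $\tau=0$. The argument uses only that $f\in C^1$ and $f(0)\ge0$.

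\begin{lemma}[Local existence]\label{local}
Assume \eqref{hyp} and \eqref{data}. There are $\Tm\in(0,\infty]$ and a unique non-negative classical solution
\[
(u,v)\in\left(C^0(\overline\Omega\times[0,\Tm))\cap C^{2,1}(\overline\Omega\times(0,\Tm))\right)^2
\]
of \eqref{model}. If $\Tm<\infty$, then $\limsup_{t\nearrow\Tm}\|u(t)\|_\infty=\infty$.
\end{lemma}

Let $P_r=e^{r\Delta}$ be the Neumann heat semigroup and let
\[
S:=(I-\Delta)^{-1}=\int_0^\infty e^{-r}P_r\,dr.
\]
Both $P_r$ and $S$ preserve positivity, constants and integrals. The kernel $H$ of $P_r$ satisfies the two-sided Gaussian bound
\[
\frac{e^{-C|x-y|^2/r}}{C\min\{r,1\}^{n/2}}\le H(r,x,y)\le\frac{Ce^{-|x-y|^2/(Cr)}}{\min\{r,1\}^{n/2}}\qquad(r>0,\ x,y\in\Omega)
\]
with some $C=C(\Omega)\ge1$; see \cite[Chapter 3]{GS}. With $\Lambda:=C^2$ it follows that, for $\varphi\ge0$,
\begin{equation}\label{harnack}
P_r\varphi\le\Lambda\left(\frac Rr\right)^{n/2}P_R\varphi\quad\text{in }\Omega\qquad\text{whenever }R\ge\Lambda r,
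\end{equation}
and, with some $c_\Omega>0$,
\begin{equation}\label{L1Linf}
\|P_r\varphi\|_\infty\le C(1+r^{-n/2})\io\varphi,\qquad S\varphi\ge c_\Omega\io\varphi.
\end{equation}
We also use the following standard estimates, in which $\lambda_1>0$:
\begin{align}
&\|\nabla P_r\varphi\|_q\le C\left(1+r^{-\frac12-\frac n2(\frac1p-\frac1q)}\right)\|\varphi\|_p&&(r>0,\ 1\le p\le q\le\infty),\label{grad}\\
&\|P_r\varphi-\overline\varphi\|_\infty\le Ce^{-\lambda_1r}\|\varphi\|_1&&(r\ge1),\label{decay}\\
&\|\Delta P_r\varphi\|_\infty\le Cr^{-1}\|\varphi\|_\infty,\quad\|\nabla P_r\varphi\|_\infty\le C\|\varphi\|_{W^{1,\infty}(\Omega)}&&(0<r\le1).\label{analytic}
\end{align}
For the first two see \cite[Lemma 1.3]{Win}. The last line follows from the Gaussian bounds for the space derivatives of $H$ \cite{EI}.

The second equation of \eqref{model} gives
\begin{equation}\label{duhamel}
v(t)=V(t)+\int_0^{t/\tau}e^{-r}P_ru(t-\tau r)\,dr,\qquad V(t):=e^{-t/\tau}P_{t/\tau}v_0.
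\end{equation}
For $\tau=0$ this is read with $t/\tau=\infty$ and $V=0$. In all cases $V(t)$ is bounded in $W^{1,\infty}(\Omega)$ uniformly in $t$.

\subsection{The \texorpdfstring{$L^1$}{L1} bounds}

Under \eqref{damp} we fix $A,\delta>0$ such that
\begin{equation}\label{Adelta}
f(s)\le A-\delta s\quad\text{for all }s\ge0,\qquad\tau\delta\le1,
\end{equation}
and we write
\[
g:=A-\delta u-f(u)\ge0,\qquad\langle y\rangle(t):=\int_0^te^{-\delta(t-s)}y(s)\,ds.
\]
For $y\ge0$ we have
\begin{equation}\label{bracket}
\langle y'\rangle(t)\le\langle y'+\delta y\rangle(t)=y(t)-e^{-\delta t}y(0)\le y(t).
\end{equation}

\begin{lemma}\label{mass}
If \eqref{damp} holds, there is $M>0$ such that
\[
\io u+\Big\langle\io g\Big\rangle\le M\quad\text{and}\quad\io v\le M\qquad\text{on }[0,\Tm).
\]
\end{lemma}

\begin{proof}
Integration over $\Omega$ gives $\frac d{dt}\io u+\delta\io u+\io g=A|\Omega|$ and $\tau\frac d{dt}\io v+\io v=\io u$. Hence we may take $M=\max\{\io u_0,\io v_0,A|\Omega|/\delta\}$.
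\end{proof}

\subsection{A Morrey-type estimate of \texorpdfstring{$u$}{u}}

The next inequality is our main tool. It allows $\gamma_*=0$ and $\delta=0$.

\begin{lemma}\label{key}
Suppose that $f(s)\le A-\delta s$ for all $s\ge0$, where $\delta\ge0$, and that $0\le\gamma_*\le\gamma(v)\le\gamma^*$ in $\Omega\times(0,T)$, where $T<\Tm$. Let $\rho,R$ be affine functions with $0\le\rho\le R$ on $[0,T]$. Then
\[
Y(t):=\int_{\rho(t)}^{R(t)}P_ru(t)\,dr
\]
satisfies
\begin{equation}\label{keyineq}
Y_t+\delta Y\le(\gamma^*+R')P_Ru-(\gamma_*+\rho')P_\rho u+A(R-\rho)\quad\text{in }\Omega\times(0,T).
\end{equation}
\end{lemma}

\begin{proof}
Since $m(t)\in C^2(\overline\Omega)$ satisfies the Neumann condition, we have $P_r\Delta m=\partial_rP_rm$. Therefore
\begin{equation}\label{keyid}
Y_t=R'P_Ru-\rho'P_\rho u+P_Rm-P_\rho m+\int_\rho^RP_rf(u)\,dr.
\end{equation}
Now use $P_Rm\le\gamma^*P_Ru$, $P_\rho m\ge\gamma_*P_\rho u$ and $P_rf(u)\le A-\delta P_ru$.
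\end{proof}

In the rest of this section we do not assume \eqref{damp}. We use only a bound $f\le A$ with $A>0$, together with the hypothesis
\begin{equation}\label{crit}
\sup_{0<t<\Tm}\left(\|u(t)\|_1+\|v(t)\|_\infty\right)<\infty.
\end{equation}
It provides positive constants $\gamma_*,\gamma^*,\Gamma$ with
\[
\gamma_*\le\gamma(v)\le\gamma^*,\qquad\frac{|\gamma'(v)|^2}{\gamma(v)}\le\Gamma\qquad\text{in }\Omega\times(0,\Tm).
\]

\begin{lemma}\label{morrey}
If \eqref{crit} holds, there are $\alpha\in(0,1)$ and $C>0$ such that
\[
\|P_ru(t)\|_\infty\le C(1+r^{\alpha-1})\quad\text{for all }r>0,\ t\in(0,\Tm).
\]
\end{lemma}

\begin{proof}
Fix $T\in(0,\Tm)$ and $\eps\in(0,1]$. No constant below depends on $T$ or $\eps$. Put $D:=2\gamma^*$ and $s:=T+\eps-t$ for $t\in[0,T]$.

Step 1: For $\lambda\ge D$ define
\[
Y_\lambda:=\int_{\gamma_*s}^{\lambda s}P_ru(t)\,dr,
\]
and set
\[
Z:=\int_D^\infty\lambda^{-3}Y_\lambda\,d\lambda,\qquad J:=s\int_D^\infty\lambda^{-2}P_{\lambda s}u(t)\,d\lambda.
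\]
As $u$ and $v$ are continuous on $\overline\Omega\times[0,T]$, \eqref{keyid} shows that $Y_\lambda$ and $\partial_tY_\lambda$ are $O(\lambda)$ there. So the integrals converge and $Z$ may be differentiated under the integral sign. Lemma \ref{key} with $\delta=0$, $\rho'=-\gamma_*$ and $R'=-\lambda$ gives $\partial_tY_\lambda\le-\frac\lambda2P_{\lambda s}u+A\lambda s$. Hence
\begin{equation}\label{Zt}
Z_t\le-\frac J{2s}+\frac{As}D.
\end{equation}

Step 2: We compare $Z$ with $J$. Since $\partial_\lambda Y_\lambda=sP_{\lambda s}u$, an integration by parts yields
\begin{equation}\label{ZJ}
2Z=J+D^{-2}Y_D.
\end{equation}
If $r\in[\gamma_*s,Ds]$ and $\lambda\in[\Lambda D,2\Lambda D]$, then $\Lambda\le\lambda s/r\le2\Lambda D/\gamma_*$. Thus \eqref{harnack} gives $Y_D\le CsP_{\lambda s}u$ for these $\lambda$. Multiplying by $\lambda^{-2}$ and integrating over $[\Lambda D,2\Lambda D]$, we get $Y_D\le C_1J$. By \eqref{ZJ},
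\[
J\ge2\alpha Z,\qquad\alpha:=(1+C_1D^{-2})^{-1}\in(0,1).
\]
Because $s_t=-1$, \eqref{Zt} now implies
\begin{equation}\label{sZ}
(s^{-\alpha}Z)_t\le\frac ADs^{1-\alpha}.
\end{equation}

Step 3: Let $t_0:=\max\{T-1,0\}$, so that $s\le2$ on $[t_0,T]$. If $t_0=0$, then $Z\le s\|u_0\|_\infty/D$ at $t=t_0$. If $t_0>0$, then at $t=t_0$ we have $s\ge1$, and so $Z\le s\|P_{\gamma_*}u(t_0)\|_\infty/D\le Cs$ by \eqref{L1Linf} and \eqref{crit}. In both cases $s^{-\alpha}Z\le C$ at $t=t_0$. Integrating \eqref{sZ} over $[t_0,T]$ and using \eqref{ZJ}, we find
\[
\int_{\gamma_*\eps}^{D\eps}P_Ru(T)\,dR=Y_D(T)\le2D^2Z(T)\le C\eps^\alpha.
\]
By \eqref{harnack}, the integrand is at least a fixed positive multiple of $P_ru(T)$, where $r=\gamma_*\eps/\Lambda$. This proves the lemma for $r\le\gamma_*/\Lambda$. For larger $r$ it follows because $\|P_ru(T)\|_\infty$ is non-increasing in $r$.
\end{proof}

\subsection{A criterion of global boundedness}

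The gain $\alpha>0$ makes $|\nabla v|^2$ an arbitrarily small perturbation of the Dirichlet form.

\begin{lemma}\label{form}
If \eqref{crit} holds, then for every $\eps>0$ there is $C_\eps>0$ such that
\[
\io z^2|\nabla v(t)|^2\le\eps\io|\nabla z|^2+C_\eps\io z^2\quad\text{for all }z\in C^1(\overline\Omega),\ t\in(0,\Tm).
\]
\end{lemma}

\begin{proof}
Let $\varphi:=P_ru(t')$, where $0<r\le1$ and $t'\in(0,\Tm)$, and let $w:=1+S\varphi$. By Lemma \ref{morrey}, and by \eqref{analytic} applied to $\varphi=P_{r/2}P_{r/2}u(t')$,
\[
\|\varphi\|_\infty\le Cr^{\alpha-1},\qquad\|\Delta\varphi\|_\infty\le Cr^{\alpha-2},\qquad1\le w\le1+C\int_0^\infty e^{-\rho}(1+\rho^{\alpha-1})\,d\rho\le C.
\]
Testing $-\Delta w+w=1+\varphi$ with the classical Picone function $z^2/w$ gives
\[
\io\frac{z^2\varphi}w\le\io z^2+\io\left(\frac{2z\nabla z\cdot\nabla w}w-\frac{z^2|\nabla w|^2}{w^2}\right)\le\|z\|_{H^1(\Omega)}^2.
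\]
Hence $\io z^2\varphi\le C\|z\|_{H^1(\Omega)}^2$. Next,
\begin{align*}
\io z^2|\nabla\varphi|^2&=-\io z^2\varphi\Delta\varphi-2\io z\varphi\nabla z\cdot\nabla\varphi\\
&\le\|\Delta\varphi\|_\infty\io z^2\varphi+\frac12\io z^2|\nabla\varphi|^2+2\|\varphi\|_\infty^2\io|\nabla z|^2.
\end{align*}
It follows that
\[
\|z\nabla P_ru(t')\|_2\le Cr^{\frac\alpha2-1}\|z\|_{H^1(\Omega)}\qquad(0<r\le1).
\]
On the other hand, for $r_0\in(0,1)$, \eqref{grad} and \eqref{crit} give $\|\nabla P_ru(t')\|_\infty\le C(r_0)$ for all $r\ge r_0$. We split the integral in \eqref{duhamel} at $r_0$ and obtain
\[
\|z\nabla v(t)\|_2\le Cr_0^{\alpha/2}\|z\|_{H^1(\Omega)}+C(r_0)\|z\|_2,
\]
where the first constant does not depend on $r_0$. It remains to take $r_0$ small.
\end{proof}

\begin{lemma}\label{criterion}
If \eqref{crit} holds, then $\Tm=\infty$ and $\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}(\Omega)}$ is bounded on $(0,\infty)$.
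\end{lemma}

\begin{proof}
Step 1: Let $p\ge2$ and $z:=u^{p/2}$. We multiply the first equation of \eqref{model} by $pu^{p-1}$. Young's inequality and $u^{p-1}f(u)\le A(u^p+1)$ give
\begin{equation}\label{Lp}
\frac d{dt}\io z^2+\gamma_*\io|\nabla z|^2\le\Gamma p^2\io z^2|\nabla v|^2+Ap\io z^2+Ap|\Omega|.
\end{equation}
The Gagliardo--Nirenberg inequality implies
\begin{equation}\label{nash}
\io z^2\le\eps\io|\nabla z|^2+C\eps^{-n/2}\Big(\io z\Big)^2\qquad(0<\eps\le1).
\end{equation}
Inserting first Lemma \ref{form} and then \eqref{nash} into \eqref{Lp}, we get
\begin{equation}\label{iter}
\frac d{dt}\io u^p+\io u^p\le K_p\left(1+\Big(\io u^{p/2}\Big)^2\right)
\end{equation}
with some $K_p>0$. By induction over $p=2,4,8,\dots$, the norm $\|u(t)\|_p$ is bounded on $(0,\Tm)$ for every finite $p$.

Step 2: Taking $p>n$ and $q=\infty$ in \eqref{grad}, we see from \eqref{duhamel} that $\|\nabla v(t)\|_\infty\le C$. We return to \eqref{Lp} with this bound and use \eqref{nash} with $\eps$ a small multiple of $p^{-2}$. This shows that \eqref{iter} holds with $K_p=Cp^{n+2}$, where $C$ does not depend on $p$. The numbers $M_k:=\max\{1,\sup_t\io u^{2^k}\}$ therefore satisfy
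\[
M_k\le\max\left\{|\Omega|\,\|u_0\|_\infty^{2^k},\ C2^{k(n+2)}M_{k-1}^2\right\}\qquad(k\ge1).
\]
This is the recursion of the Alikakos--Moser iteration \cite{Ali}. Since $\sum k2^{-k}<\infty$, the sequence $M_k^{2^{-k}}$ is bounded. So $u$ is bounded, and $\Tm=\infty$ by Lemma \ref{local}.
\end{proof}

\section{Global boundedness: Proof of Theorem \ref{th1}}\label{sec3}

In this section we assume \eqref{damp}, and $A,\delta$ are as in \eqref{Adelta}. By Lemmas \ref{mass} and \ref{criterion}, it is enough to bound $v$ from above.

We begin with $\tau=0$. For superlinear damping the next lemma is in \cite[Section 3]{LJ}. To reach linear damping we put a small parameter into the identity of \cite{FJ20}. The choice of the level $Q$ below comes from \cite{JL23}.

\begin{lemma}\label{elliptic}
If $\tau=0$, then $v$ is bounded in $\Omega\times(0,\Tm)$.
\end{lemma}

\begin{proof}
For $\lambda\in(0,1]$, the function $w:=(\lambda-\Delta)^{-1}u=\int_0^\infty e^{-\lambda r}P_ru\,dr$ satisfies $w\ge v$ and
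\begin{equation}\label{FJ}
w_t+m=(\lambda-\Delta)^{-1}\left(\lambda m+f(u)\right).
\end{equation}
If $\gamma$ is bounded, choose $\lambda$ with $\lambda\sup\gamma\le\delta/2$. Then $w_t\le A/\lambda-\delta w/2$, so $w$ and $v$ are bounded.

If $\gamma$ is unbounded, there is $Q>\max\{\|v_0\|_\infty,A/\delta\}$ with $\gamma(Q)=\max_{[0,Q]}\gamma$. Suppose that $v$ first reaches the value $Q$ at $(x_1,t_1)\in\overline\Omega\times(0,\Tm)$. At this point $v_t\ge0$ and $\Delta v\le0$. The latter also holds when $x_1\in\partial\Omega$, because the Neumann condition gives $\nabla v(x_1,t_1)=0$. Since $m(t_1)\le\gamma(Q)u(t_1)$ in $\Omega$, \eqref{FJ} with $\lambda=1$ yields, at $(x_1,t_1)$,
\[
v_t\le-\gamma(Q)u+\gamma(Q)v+A-\delta v=\gamma(Q)\Delta v+A-\delta Q<0.
\]
This contradiction shows that $v<Q$.
\end{proof}

For $\tau>0$ and bounded $\gamma$ we use Lemma \ref{key} again. It bounds a heat potential of $u$ with large diffusivity, and by \eqref{harnack} this potential dominates the one in \eqref{duhamel}.

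\begin{lemma}\label{bounded}
If $\tau>0$ and $\gamma^*:=\sup\gamma<\infty$, then $v$ is bounded in $\Omega\times(0,\Tm)$.
\end{lemma}

\begin{proof}
Let $D:=\max\{2\gamma^*,\Lambda/\tau\}$ and $T\in(0,\Tm)$. With $\gamma_*=0$, $\rho=0$ and $R=D(T-t)$, \eqref{keyineq} gives
\[
Y_t+\delta Y+\frac D2P_{D(T-t)}u(t)\le AD(T-t).
\]
Here $Y(T)=0$ and $Y(0)\le DT\|u_0\|_\infty$. We multiply by $e^{-\delta(T-t)}$ and integrate over $(0,T)$ to get
\begin{equation}\label{potential}
\int_0^Te^{-\delta s}P_{Ds}u(T-s)\,ds\le2Te^{-\delta T}\|u_0\|_\infty+2A\int_0^Tse^{-\delta s}\,ds.
\end{equation}
By \eqref{duhamel}, \eqref{harnack} and $\tau\delta\le1$,
\begin{equation}\label{vT}
v(T)\le\|v_0\|_\infty+\frac{\Lambda(D\tau)^{n/2}}\tau\int_0^Te^{-\delta s}P_{Ds}u(T-s)\,ds.
\end{equation}
The right-hand side of \eqref{potential} is bounded independently of $T$, which proves the lemma.
\end{proof}

\begin{remark}
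The inequalities \eqref{potential} and \eqref{vT} remain true for $\delta=0$, and then they bound $v$ on finite time intervals. Also $\io u\le\io u_0+A|\Omega|t$. By Lemma \ref{criterion}, solutions are therefore global for every $\tau>0$, every bounded positive $\gamma$ and every $f$ as in \eqref{hyp}, including $f\equiv0$. For such motilities, this removes the condition $\limsup_{s\to\infty}\gamma(s)<1/\tau$ from the global existence theorem of \cite{XJ23}.
\end{remark}

For unbounded $\gamma$ we use a positive Green operator. For $\varphi\in C^0(\overline\Omega)$ let
\[
G\varphi:=\int_0^\infty(P_r\varphi-\overline\varphi)\,dr+c_0\overline\varphi.
\]
By \eqref{decay} we can fix $c_0>0$ so large that
\begin{equation}\label{Gpos}
G\varphi\ge\int_0^1P_r\varphi\,dr\ge0\quad\text{for all }\varphi\ge0.
\end{equation}
We have $G1=c_0$, $\io G\varphi=c_0\io\varphi$ and $-\Delta G\varphi=\varphi-\overline\varphi$, with the Neumann condition. Also $G\Delta m=\overline m-m$. Thus $W:=Gu\ge0$ satisfies
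\begin{equation}\label{W}
W_t+\delta W+m+Gg=\overline m+c_0A,\qquad-\Delta W=u-\overline u.
\end{equation}
The only term to control is $\overline m$. It does not depend on $x$, so we can estimate it by looking only at the region where $v$ is small.

\begin{lemma}\label{green}
If $\tau>0$, then for any $\gamma$ as in \eqref{hyp} there is $C>0$ such that
\[
W+\langle Gg\rangle+\langle\overline m\rangle\le C\quad\text{in }\Omega\times(0,\Tm).
\]
\end{lemma}

\begin{proof}
Applying $\langle\cdot\rangle$ to \eqref{W} gives
\begin{equation}\label{Wm}
W+\langle Gg\rangle\le C_1+\langle\overline m\rangle.
\end{equation}
Let $K\ge6M/|\Omega|$, with $M$ from Lemma \ref{mass}, and let $\psi(s):=(1-s/K)_+^3$. This is a convex $C^2$ function with $0\le-\psi'\le3/K$ and $0\le1-\psi(s)\le3s/K$ for $s\ge0$. In particular $\io\psi(v)\ge|\Omega|/2$. The second equation of \eqref{model} yields
\begin{equation}\label{psi}
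\tau\partial_t\psi(v)=\Delta\psi(v)-E-\psi'(v)v,\qquad E:=\psi''(v)|\nabla v|^2-\psi'(v)u\ge0.
\end{equation}
Hence $\io E=\tau\frac d{dt}\io(1-\psi(v))-\io\psi'(v)v$, and \eqref{bracket} gives
\begin{equation}\label{E}
\Big\langle\io E\Big\rangle\le\frac{3M}K\Big(\tau+\frac1\delta\Big).
\end{equation}
Next we multiply the first equation of \eqref{W} by $\psi(v)$ and integrate. Since $\psi(v)=0$ where $v\ge K$,
\begin{equation}\label{mbar}
\frac{|\Omega|}2\overline m\le\Big(\frac d{dt}+\delta\Big)\io\psi(v)W-\io W\partial_t\psi(v)+M\max_{[0,K]}\gamma+c_0\io g.
\end{equation}
By \eqref{psi}, $\psi'\le0$ and $-\Delta W\le u$,
\[
-\tau\io W\partial_t\psi(v)\le-\io\psi(v)\Delta W+\io WE\le M+\|W\|_\infty\io E.
\]
Let $W^*(t):=\max_{\overline\Omega\times[0,t]}W$. We apply $\langle\cdot\rangle$ to \eqref{mbar} and use \eqref{bracket}, \eqref{E}, Lemma \ref{mass} and $\io\psi(v)W\le c_0M$. The result is
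\begin{equation}\label{mW}
\langle\overline m\rangle(t)\le C(K)+\frac{C_2}KW^*(t),
\end{equation}
where $C_2$ does not depend on $K$. Now require also $K\ge2C_2$. Then \eqref{Wm} and \eqref{mW} give $W^*\le2C_1+2C(K)$. The other two bounds follow from \eqref{mW} and \eqref{Wm}.
\end{proof}

The first half of the next proof uses a concave function of $v$ in a comparison argument, as in \cite{FJ21,JLZ,XJ23}. Condition (3) is taken from the study of the source-free problem in \cite{JL24}.

\begin{lemma}\label{unbounded}
In cases (3) and (4) of Theorem \ref{th1}, $v$ is bounded in $\Omega\times(0,\Tm)$.
\end{lemma}

\begin{proof}
Case (3): Choose $\eps,s_0>0$ with $\tau\gamma\ge1+\eps$ on $[s_0,\infty)$. Let $\Psi$ be smooth, bounded, concave and non-decreasing, with $\Psi(s)=s$ on $[0,s_0]$. Then
\[
(1+\eps)(1-\Psi'(s))\le\tau\gamma(s),\qquad\Psi(s)\ge s\Psi'(s)\qquad(s\ge0).
\]
With $\mathcal L:=\tau\partial_t-\Delta+1$ we have $\mathcal Lv=u$ and
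\[
\mathcal L\Psi(v)=\Psi'(v)u-\Psi''(v)|\nabla v|^2+\Psi(v)-v\Psi'(v)\ge\Psi'(v)u.
\]
Moreover \eqref{W} and Lemma \ref{green} give $\mathcal LW\le(1-\tau\gamma(v))u+\tau\overline m+C$. So $z:=\eps v+W-(1+\eps)\Psi(v)$ satisfies the Neumann condition and $\mathcal Lz\le\tau\overline m+C$. Comparison with a spatially constant supersolution yields
\[
z\le C+\int_0^te^{-(t-s)/\tau}\,\overline m(s)\,ds\le C+\langle\overline m\rangle\le C.
\]
Since $W\ge0$ and $\Psi$ is bounded, $v$ is bounded.

Case (4): Here $u^\sigma\le C(1+g)$. For each $r>0$, distinguishing whether $ru^{\sigma-1}\le1$ or not, we have
\[
u\le r^{-\frac1{\sigma-1}}+ru^\sigma.
\]
If $2\Lambda r\le1$, then \eqref{harnack} and \eqref{Gpos} give $rP_rg\le C\int_{\Lambda r}^{2\Lambda r}P_Rg\,dR\le CGg$. If $2\Lambda r>1$, then $P_ru\le C$ by \eqref{L1Linf} and Lemma \ref{mass}. Therefore
\[
P_ru\le r^{-\frac1{\sigma-1}}+C+CGg\quad\text{for all }r>0.
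\]
The first term is integrable near $r=0$ because $\sigma>2$. So \eqref{duhamel} and $\tau\delta\le1$ give $v\le C+C\langle Gg\rangle$, which is bounded by Lemma \ref{green}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Lemma \ref{mass} bounds $\|u(t)\|_1$. Lemmas \ref{elliptic}, \ref{bounded} and \ref{unbounded} bound $\|v(t)\|_\infty$ in the four cases. Thus \eqref{crit} holds, and Lemma \ref{criterion} applies.
\end{proof}

\section{Large time behavior under sublinear damping}\label{sec4}

In this section $\tau=0$, and $f$ and $u_0$ are fixed as in Theorem \ref{th2}. There are $A,L>0$ with
\[
-Ls\le f(s)\le A\quad\text{for all }s\ge0.
\]
The motility ranges over
\[
\mathcal G:=\{\gamma\in C^\infty([0,\infty)):\ 0<\gamma\le1\},
\]
and $(u,v)$ denotes the corresponding solution with initial value $u_0$. By \eqref{FJ} with $\lambda=1$,
\begin{equation}\label{vh}
v_t+m=h,\qquad h:=S(m+f(u)).
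\end{equation}
We first collect estimates which are uniform over $\mathcal G$.

\begin{lemma}\label{compact}
For every $\gamma\in\mathcal G$ the solution is global. For each $T>0$ there is $C_T>0$, independent of $\gamma\in\mathcal G$, such that
\[
\sup_{0<t<T}\left(\|u\|_1+\|v\|_\infty+\|h\|_\infty+\|\nabla v\|_2+\|\nabla h\|_2\right)+\int_0^T\!\!\io\left(u+m^2+v_t^2\right)\le C_T.
\]
Moreover, the set $\{v:\gamma\in\mathcal G\}$ is relatively compact in $C^0([0,T];W^{1,1}(\Omega))$.
\end{lemma}

\begin{proof}
We have $\frac d{dt}\io u\le A|\Omega|$, and \eqref{vh} with $0\le m\le u$ gives $v_t\le v+A$. This bounds $\|u\|_1$ and $\|v\|_\infty$ on finite time intervals, so Lemma \ref{criterion} excludes $\Tm<\infty$. Next,
\[
|h|\le(1+L)v+A,\qquad\io|\nabla v|^2\le\io uv,\qquad\io|\nabla h|^2\le\|h\|_\infty\|m+f(u)\|_1.
\]
Since $S$ is symmetric, \eqref{vh} also gives $\frac12\frac d{dt}\io uv+\io um=\io uh$. As $m^2\le um$, this bounds $m$, and hence $v_t$, in $L^2(\Omega\times(0,T))$.

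By the Rellich and Arzel\`a--Ascoli theorems, the functions $v$ form a relatively compact set in $C^0([0,T];L^2(\Omega))$. For $0<\eps\le1$ we have $v=\int_0^\eps e^{-r}P_ru\,dr+e^{-\eps}P_\eps v$. By \eqref{grad}, any two of the solutions therefore satisfy
\[
\|\nabla(v-\widetilde v)\|_1\le C\eps^{1/2}\|u-\widetilde u\|_1+C\eps^{-1/2}\|v-\widetilde v\|_1
\]
at each time. This gives the compactness of the gradients.
\end{proof}

Put $\Phi(\xi):=\min\{1,|\xi|^2\}$ for $\xi\in\mathbb R^n$. We now show that narrow wells of $\gamma$ in an interval $I$ make $u$ small in measure on the set where $v\in I$ and $\nabla v\ne0$. It is essential that this holds whatever $\gamma$ is outside $I$.

\begin{lemma}\label{wells}
Let $k\ge0$ be an integer, $I:=[k,k+1]$, and let $T,\beta>0$ and $\eta_0\in(0,1]$. There is $\omega\in C^\infty(I)$, with $0<\omega\le1$ and $\omega=1$ near the endpoints of $I$, such that
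\begin{equation}\label{small}
\int_0^T\!\!\io\one_I(v)\min\{u,1\}\Phi(\nabla v)\le\beta
\end{equation}
for every $\gamma\in\mathcal G$ which satisfies $\eta_0\omega\le\gamma\le\omega$ on $I$.
\end{lemma}

\begin{proof}
Double integrals in this proof are taken over $\Omega\times(0,T)$. Choose $\theta\in(0,\frac14)$ and then $\mu\in(0,1)$ such that
\begin{equation}\label{thetamu}
C_T\Big(2\theta+\frac\mu{\theta\eta_0}\Big)<\beta.
\end{equation}
Let
\[
B:=\left[\tfrac12-\tfrac\theta2,\tfrac12+\tfrac\theta2\right]+\mathbb Z,\qquad B':=\left[\tfrac12-\theta,\tfrac12+\theta\right]+\mathbb Z.
\]
Take a smooth $1$-periodic function $\zeta$ with $\mu\le\zeta\le1$, $\zeta=\mu$ on $B$ and $\zeta=1$ outside $B'$. We claim that $\omega(s)=\zeta(js)$ works for some integer $j\ge1$.

Suppose not. Then for each $j$ there is $\gamma_j\in\mathcal G$, with $\eta_0\zeta(js)\le\gamma_j(s)\le\zeta(js)$ on $I$, whose solution $(u_j,v_j)$ violates \eqref{small}. By Lemma \ref{compact}, along a subsequence $v_j\to\widehat v$ in $C^0([0,T];W^{1,1}(\Omega))$. Hence $\Phi(\nabla v_j)\to\Phi(\nabla\widehat v)$ in $L^2(\Omega\times(0,T))$.

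Step 1: Let $\chi_j(s):=\one_I(s)(\theta-\one_B(js))$ and $X_j(s):=\int_0^s\chi_j$, so that $|\chi_j|\le1$ and $|X_j|\le1/j$. We show that, along a further subsequence,
\begin{equation}\label{equi}
\iint\chi_j(v_j)\,m_j\,\Phi(\nabla v_j)\to0.
\end{equation}
By \eqref{vh} and the chain rule for Lipschitz functions,
\[
\chi_j(v_j)m_j=\chi_j(v_j)h_j-\partial_tX_j(v_j)\quad\text{a.e.}
\]
The last term is bounded in $L^2$ and tends to zero in distributions, so it tends to zero weakly in $L^2$. We may assume that $\chi_j(v_j)h_j$ converges weakly-$*$ in $L^\infty$ to some $\widehat h$. Consider the identity
\[
\chi_j(v_j)h_j\nabla v_j=\nabla\left(X_j(v_j)h_j\right)-X_j(v_j)\nabla h_j.
\]
In distributions, its left-hand side tends to $\widehat h\nabla\widehat v$, and its right-hand side tends to zero by Lemma \ref{compact}. Therefore $\widehat h\,\Phi(\nabla\widehat v)=0$ a.e., and \eqref{equi} follows.

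Step 2: Where $v_j\in I$ and $jv_j\in B$ we have $m_j\le\mu u_j$. So \eqref{equi} gives
\[
\theta\iint\one_I(v_j)\,m_j\,\Phi(\nabla v_j)\le\mu C_T+o(1).
\]
Where $v_j\in I$ and $jv_j\notin B'$ we have $u_j\le m_j/\eta_0$. This set therefore contributes at most $\mu C_T/(\theta\eta_0)+o(1)$ to the integral in \eqref{small}.

For the remaining set, let $Z_j(s):=\int_0^s\one_I(r)\one_{B'}(jr)\,dr\in[0,2\theta]$. Testing $-\Delta v_j+v_j=u_j$ with $Z_j(v_j)$, we get
\[
\iint\one_I(v_j)\one_{B'}(jv_j)|\nabla v_j|^2=\iint Z_j(v_j)(u_j-v_j)\le2\theta C_T.
\]
By \eqref{thetamu}, the inequality \eqref{small} holds for large $j$ in the subsequence. This is a contradiction.
\end{proof}

Lemma \ref{wells} gives no information on the set where $\nabla v=0$. To handle this set we use the following theorem of Ambrosio, Ponce and Rodiac \cite{APR}: \emph{if $\varphi\in L^1_{loc}(\Omega)$ and $\Delta\varphi$ is a finite measure in $\Omega$, then the density of the absolutely continuous part of $\Delta\varphi$ vanishes a.e.\ on $\{\nabla\varphi=0\}$.}

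\begin{lemma}\label{drift}
Let $N\ge0$ be an integer and let $c,\eps>0$. There is $\kappa>0$ with the following property. If $\gamma\in\mathcal G$,
\begin{equation}\label{drifthyp}
\|v(N)-\overline v(N)\|_1\ge c\quad\text{and}\quad\int_N^{N+1}\!\!\io\Big(m+\min\{u,1\}\Phi(\nabla v)\Big)\le\kappa,
\end{equation}
then $\|v(t)-v(N)-f(0)(t-N)\|_1\le\eps$ for all $t\in[N,N+1]$.
\end{lemma}

\begin{proof}
Suppose not. Then there are solutions $(u_j,v_j)$, with motilities in $\mathcal G$, which satisfy \eqref{drifthyp} with $\kappa=1/j$ and violate the conclusion. Let $\Omega_N:=\Omega\times(N,N+1)$. Along a subsequence, $v_j\to\widehat v$ in $C^0([N,N+1];W^{1,1}(\Omega))$, and $\widehat v(N)$ is not constant. We get a contradiction by proving that
\begin{equation}\label{goal}
\widehat v(t)=\widehat v(N)+f(0)(t-N)\quad\text{for all }t\in[N,N+1].
\end{equation}

Step 1: Since $f(s)/s\to0$ and $u_j$ is bounded in $L^1(\Omega_N)$, the functions $f(u_j)$ are uniformly integrable. By the Dunford--Pettis theorem we may assume that $f(u_j)-f(0)\rightharpoonup q$ in $L^1(\Omega_N)$. Let
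\[
F:=\{(x,t)\in\Omega_N:\ \nabla\widehat v(x,t)=0\}.
\]
By \eqref{drifthyp}, $\min\{u_j,1\}\Phi(\nabla\widehat v)\to0$ in $L^1(\Omega_N)$. So $u_j\to0$ in measure on $\Omega_N\setminus F$, and Vitali's theorem gives
\begin{equation}\label{qoff}
q=0\quad\text{a.e.\ on }\Omega_N\setminus F.
\end{equation}
Also $m_j\to0$ in $L^1(\Omega_N)$, and $S$ is bounded on $L^1(\Omega)$. Integrating \eqref{vh} in time and passing to the limit, we obtain
\begin{equation}\label{limit}
\widehat v(t)=\widehat v(N)+f(0)(t-N)+\int_N^tSq(s)\,ds.
\end{equation}

Step 2: For each $t$, the functions $\Delta v_j(t)=v_j(t)-u_j(t)$ are bounded in $L^1(\Omega)$. Thus $\Delta\widehat v(t)$ is a finite measure in $\Omega$. By \eqref{limit} and $\Delta S=S-I$, the density of its absolutely continuous part is
\[
d(x,t)=d(x,N)+\int_N^t(Sq-q)(x,s)\,ds.
\]
The theorem quoted above and Fubini's theorem give $d=0$ a.e.\ on $F$. For a.e.\ $x$ the function $d(x,\cdot)$ is absolutely continuous, so its derivative vanishes a.e.\ on its zero set. Hence $q=Sq$ a.e.\ on $F$. Together with \eqref{qoff}, this says that $q=\one_FSq$.

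Step 3: Let $F_t:=\{x:(x,t)\in F\}$. For a.e.\ $t$, Step 2 and \eqref{L1Linf} yield
\[
\io|q(t)|\le\int_{F_t}S|q(t)|=\io|q(t)|-\int_{\Omega\setminus F_t}S|q(t)|\le\big(1-c_\Omega|\Omega\setminus F_t|\big)\io|q(t)|.
\]
Therefore $q(t)=0$ for a.e.\ $t$ at which $\widehat v(t)$ is not constant. Suppose that $\widehat v(t)$ is constant for some $t\in[N,N+1]$. By continuity there is a first such time $t_1>N$. Then \eqref{limit} gives $\widehat v(t_1)=\widehat v(N)+f(0)(t_1-N)$, which is not constant. So there is no such time. Hence $q=0$ a.e., and \eqref{goal} follows from \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Since $u_0$ is not constant, neither is $v_0=Su_0$. Put
\[
c:=\tfrac12\|v_0-\overline{v_0}\|_1>0,\qquad\ell:=c_\Omega e^{-L}f(0)|\Omega|,
\]
and note that $c\le\io v_0$. For each integer $N\ge0$, let $\kappa_N$ be given by Lemma \ref{drift} with this $c$ and with $\eps=2^{-N-2}c$.

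Step 1: We construct $\gamma$. For integers $k\ge0$ let
\[
N_k:=\Big\lfloor\frac{k+1}\ell\Big\rfloor,\qquad T_k:=N_k+1,\qquad\beta_k:=2^{-k-2}\min_{0\le N\le N_k}\kappa_N.
\]
Choose a non-increasing $\eta\in\mathcal G$ which tends to zero and satisfies $\eta(k)C_{T_k}\le\beta_k$ for all $k$. Let $\omega_k$ be given by Lemma \ref{wells} with $T=T_k$, $\beta=\beta_k$ and $\eta_0=\eta(k+1)$. Define
\[
\gamma:=\eta\,\omega_k\quad\text{on }[k,k+1].
\]
Each $\omega_k$ equals $1$ near the endpoints of its interval, so $\gamma\in\mathcal G$. Clearly $\gamma(s)\to0$ as $s\to\infty$. By Lemma \ref{wells}, and because $m\le\eta(k)u$ where $v\ge k$, the corresponding global solution satisfies
\begin{equation}\label{layers}
\int_0^{T_k}\!\!\io\one_{[k,k+1]}(v)\Big(m+\min\{u,1\}\Phi(\nabla v)\Big)\le2\beta_k\quad\text{for all }k\ge0.
\end{equation}

Step 2: We prove by induction on $N$ that
\begin{equation}\label{ind}
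\|v(t)-v_0-f(0)t\|_1\le\frac c2(1-2^{-N})\quad\text{for all }t\in[0,N].
\end{equation}
This is trivial for $N=0$. Suppose that it holds for some $N$. Then
\[
\|v(N)-\overline v(N)\|_1\ge2c-c=c,\qquad\io u(N)=\io v(N)\ge f(0)|\Omega|N.
\]
Since $\frac d{dt}\io u\ge-L\io u$, it follows from \eqref{L1Linf} that $v\ge\ell N$ in $\Omega\times[N,N+1]$. During this time interval, $v$ can thus take values in $[k,k+1]$ only if $N\le N_k$. For such $k$ we have $N+1\le T_k$ and $2\beta_k\le2^{-k-1}\kappa_N$. Summing \eqref{layers} over these $k$ gives the second inequality in \eqref{drifthyp} with $\kappa=\kappa_N$. Lemma \ref{drift} now yields \eqref{ind} for $N+1$.

Finally, \eqref{ind} and $\io u=\io v$ give
\[
\left|\io u(t)-\io u_0-f(0)|\Omega|t\right|\le\frac c2\quad\text{for all }t\ge0,
\]
which completes the proof.
\end{proof}

\end{document}
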